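\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{facts}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{que}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Exotic elliptic surfaces without 1-handles and 3-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R65, 57R55}
\keywords{handle decomposition, elliptic surfaces, knot-surgery, log-transformation}

\begin{document}

\begin{abstract}
We study when a knot-surgery or a double log-transformation of the elliptic surface $E(n)$ can be built without 1-handles, and when it can be built with neither 1-handles nor 3-handles.
For $E(n)_K$ we prove the first property when the bridge number satisfies $b(K)<12n$, and the second when $b(K)<6n$.
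For $E(n)_{p,q}$ with $\gcd(p,q)=1$ we prove the first property when $\min\{p,q\}<10n$, and the second when $\min\{p,q\}<5n$.
In particular, $E(1)_{10,11}$ needs no 1-handles, which answers a question of Tange, and for each coprime pair $(p,q)$ all but finitely many of the surfaces $E(n)_{p,q}$ need neither 1-handles nor 3-handles.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Handle decomposition of a 4-manifold.}
A closed smooth 4-manifold that can be built without 1-handles is simply-connected.
It is not known whether the converse is true.

\begin{prob}[{\cite[Problem 4.18]{Kir}}]
\label{kirby}
Can every simply-connected closed smooth 4-manifold be built without 1-handles?
Can it be built with neither 1-handles nor 3-handles?
\end{prob}

A positive answer to the second question would imply the smooth 4-dimensional Poincar\'e conjecture.
Exotic 4-manifolds are natural test cases, because the surgeries that produce them introduce handles of both indices.

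\subsection{Handle decomposition of $E(n)_K$ or $E(n)_{p,q}$}
Let $E(n)$, $n\ge1$, be the simply-connected elliptic surface with Euler characteristic $12n$ and no multiple fibers.
We consider its knot-surgeries $E(n)_K$ and its double log-transformations $E(n)_{p,q}$ with $p,q$ coprime.

Harer, Kas and Kirby \cite{HKK} conjectured that $E(1)_{2,3}$ cannot be built without 1-handles.
Gompf \cite{Go} proposed the conjecture that $E(n)_{p,q}$ with $p,q\ge2$ always needs a 1-handle or a 3-handle.
Yasui \cite{Ya} removed the 1-handles of $E(n)_{p,q}$ for $(p,q)=(2,3)$, $(2,5)$, $(3,4)$, $(4,5)$.
Akbulut \cite{Ak1,Ak2} removed both the 1-handles and the 3-handles of $E(1)_{2,3}$ and of an infinite family of manifolds $E(1)_K$.
Kusuda \cite{Ku} removed the 1-handles of $E(n)_{p,p+1}$ for $p=5,6,7,8$ and $n\ge4,5,9,24$ respectively.

The widest ranges so far are due to Tange \cite{Ta}.
Writing $b(K)$ for the bridge number, he proved that $E(n)_K$ needs no 1-handles if $b(K)\le9n$.
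He proved the same for $E(1)_{p,q}$ if $\min\{p,q\}\le9$, and for $E(n)_{p,q}$ if $\min\{p,q\}\le4$, and he asked about $E(1)_{10,11}$.

Less is known about removing 1-handles and 3-handles together.
Monden and Yabuguchi \cite{MY} did this for $E(n)_K$ when $K$ is a $(2,2h+1)$-torus knot, and hence for $E(1)_{2,2h+1}$.
Lee and Yun \cite{LY} did it for fibered 2-bridge knots and for Stallings knots, which are 3-bridge knots.
Baykur \cite{Ba} constructed other irreducible examples from Lefschetz fibrations.

\subsection{Main results.}
Our first theorem widens Tange's range, and removes the 3-handles too on half of the new range.

\begin{thm}
\label{knot}
Let $K$ be a knot in $S^3$.
\begin{enumerate}
\item If $b(K)<12n$, then $E(n)_K$ has a handle decomposition without 1-handles.
\item If $b(K)<6n$, then $E(n)_K$ has a handle decomposition without 1-handles and 3-handles.
\end{enumerate}
\end{thm}

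The knot need not be fibered.
Part (2) applies to all knots with $b(K)\le5$ for every $n$, so it contains the results of \cite{MY,LY} quoted above.
We note that the statement of (2) occurs, without proof, in lines that are commented out in the arXiv source file of \cite{Ta}; the text of that paper does not treat 3-handles.

\begin{cor}
\label{dolgachev}
Let $p,q$ be coprime positive integers.
Then $E(1)_{p,q}$ needs no 1-handles if $\min\{p,q\}\le11$, and needs neither 1-handles nor 3-handles if $\min\{p,q\}\le5$.
\end{cor}
\begin{proof}
The torus knot $T_{p,q}$ is the closure of a braid on $\min\{p,q\}$ strands, and $E(1)_{p,q}\cong E(1)_{T_{p,q}}$ by \cite{FS2}.
Apply Theorem~\ref{knot}.
\end{proof}

Thus Tange's question on $E(1)_{10,11}$ has a positive answer.

\begin{cor}
\label{alexander}
For every knot $K$ there is a knot $K'$ with the same Alexander polynomial such that, for all $n$, the manifold $E(n)_{K'}$ has a handle decomposition without 1-handles and 3-handles.
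\end{cor}
\begin{proof}
By Fujii \cite{Fu}, every Alexander polynomial is that of a 3-bridge knot.
Apply Theorem~\ref{knot}(2).
\end{proof}

For $n\ge2$ the Seiberg--Witten invariant of $E(n)_K$ is determined by $n$ and the Alexander polynomial \cite{FS1}.
So every such invariant is realized by a knot-surgery without 1-handles and 3-handles.

For log-transformations we replace the constant bound $4$ by a bound that grows with $n$.

\begin{thm}
\label{log}
Let $p,q$ be coprime positive integers.
\begin{enumerate}
\item If $\min\{p,q\}<10n$, then $E(n)_{p,q}$ has a handle decomposition without 1-handles.
\item If $\min\{p,q\}<5n$, then $E(n)_{p,q}$ has a handle decomposition without 1-handles and 3-handles.
\end{enumerate}
\end{thm}

Part (1) covers Kusuda's four pairs for all $n$.
Part (2) shows that Gompf's conjecture fails for every pair $(p,q)$ as soon as $n>\min\{p,q\}/5$.
We know of no earlier counterexample to it with $n\ge2$.

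Two ideas in the proofs come from \cite{Ta}: vanishing cycles can cancel the 1-handles of a bridge presentation, and slides over vanishing cycles can unlink parallel copies of a section.
The device of simplifying two parts of a manifold and turning one of them upside down is used in \cite{MY,LY}.
For Theorem~\ref{knot} we cut the base of the elliptic fibration along the bridges of $K$, so that every vanishing cycle can cancel either a 1-handle or a 3-handle.
For Theorem~\ref{log} the main new tool is Lemma~\ref{absorb}, in which a single vanishing cycle removes any number of turns of one strand around a group of other strands.

We do not settle Problem~\ref{kirby} for all $E(n)_K$ or all $E(n)_{p,q}$, and we do not claim that our bounds are sharp.
The proofs spend a vanishing cycle on each bridge or strand, and only $12n$ are available.
The smallest Dolgachev surfaces left open are the following.

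\begin{que}
Can $E(1)_{12,13}$ be built without 1-handles?
Can $E(1)_{6,7}$ be built with neither 1-handles nor 3-handles?
\end{que}

\section{Preliminaries}
We write $I=[0,1]$, and $\nu(A)$ for a tubular neighborhood of $A$.
Let $\pi:E(n)\to S^2$ be an elliptic Lefschetz fibration with regular fiber $F$.
For the standard facts on Lefschetz fibrations and their handle decompositions we refer to \cite[Chapter 8]{GS}.

\subsection{Knot-surgery}
Let $U\subset S^2$ be a disk containing all the critical values in its interior, and put $N=\pi^{-1}(U)$.
Let $M$ be the exterior of a knot $K\subset S^3$, with meridian $\mu$.
The {\it knot-surgery} \cite{FS1} is
$$E(n)_K=N\cup(M\times S^1).$$
The gluing identifies the tori $\mu\times S^1\subset\partial M\times S^1$ with the fibers over $\partial U$, and a longitude of $K$ with a normal circle of the removed fiber.
Our argument works for every such gluing.
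We use it to identify $F$ with $\mu\times S^1$ and to trivialize $\partial N\to\partial U$.

\subsection{Bridge presentation of a knot}
\label{bridge}
Put $g=b(K)$.
A $g$-bridge presentation of $K$ gives a decomposition
$$M=H^-\cup(P\times[-1,1])\cup H^+,$$
where $P$ is a sphere with $2g$ holes and $H^\pm$ are the exteriors of two trivial $g$-string tangles.
Each $H^\pm$ is a handlebody of genus $g$, and meets $\partial M$ in $g$ annuli $A_1^\pm,\dots,A_g^\pm$.
We number these annuli so that their cyclic order along $K$ is
$$A_1^-,\ A_1^+,\ A_2^-,\ A_2^+,\ \dots,\ A_g^-,\ A_g^+.$$
The bridge disks $D_1^\pm,\dots,D_g^\pm$ cut $H^\pm$ into a ball.
The circle $\partial D_i^\pm$ consists of an arc in $P\times\{\pm1\}$ and an arc in $A_i^\pm$ that crosses each meridian of this annulus once.

\subsection{Canceling handles}
All our handle decompositions of closed 4-manifolds have one 0-handle and one 4-handle.
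We call $k$ disjoint curves and $k$ surfaces in a 3-manifold {\it triangular} if they can be numbered $c_1,\dots,c_k$ and $W_1,\dots,W_k$ so that $c_i$ meets $W_i$ transversely in one point and misses $W_j$ for all $j>i$.

\begin{facts}
\label{cancel}
If the attaching circles of some 2-handles and the belt spheres of the 1-handles are triangular, then all these handles cancel.
Dually, if the belt circles of some 2-handles and the attaching spheres of the 3-handles are triangular, then all these handles cancel.
If no 2-handle is used twice, the two cancellations can be made together.
\end{facts}

Indeed, canceling the first pair slides the other circles over $c_1$, which misses $W_2,\dots,W_k$.
By induction, the 0-handle, the 1-handles and the chosen 2-handles form a 4-ball.
For the last statement, attach the first family of 2-handles before all the other 2-handles and the second family after them.

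For a Morse--Smale gradient-like flow, the intersection points in Fact~\ref{cancel} are the flow lines between the corresponding critical points.
Handles can be ordered by index without changing the flow \cite[Section 4]{Mi}, so we may count flow lines before ordering them.

Now let $H$ be a handlebody of genus $g$, cut into a ball by disks $D_1,\dots,D_g$, and fix $\theta\in S^1$.
We call the $g+1$ surfaces
$$\partial H\times\{\theta\},\qquad \partial D_1\times S^1,\ \dots,\ \partial D_g\times S^1$$
the {\it walls} of $\partial H\times S^1$.

\begin{lem}
\label{product}
Let $W$ be obtained from $H\times S^1$ by attaching 2-handles along a framed link $L\subset\partial H\times S^1$ disjoint from the circles $\partial D_i\times\{\theta\}$.
Then $W$ has a handle decomposition with one 0-handle, $g+1$ 1-handles, the 2-handles along $L$, and $g$ more 2-handles $t_1,\dots,t_g$.
The belt circle of $t_i$ is $\partial D_i\times\{\theta\}$.
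The link $L$ meets the belt spheres of the 1-handles exactly where it meets the walls.

In particular, if $g+1$ components of $L$ and the walls are triangular, then these components cancel the 1-handles, and the other 2-handles keep their belt circles.
\end{lem}
\begin{proof}
Let $J$ be a short interval around $\theta$, and let $B$ be the ball $H-\bigcup\nu(D_i)$.
Then $B\times S^1$ is a 0-handle together with a 1-handle whose cocore is $B\times\{\theta\}$.
Each $\nu(D_i)\times(S^1-J)$ is a 1-handle with cocore $D_i\times(S^1-J)$.
Each $t_i=\nu(D_i)\times J$ is a 2-handle with cocore $D_i\times\{\theta\}$, and we can take it thin enough to miss $L$.
The statements about belt circles and belt spheres follow.
For the last statement, attach the $g+1$ chosen 2-handles first and use Fact~\ref{cancel}.
\end{proof}

\subsection{Log-transformation}
\label{logsection}
Remove from $E(n)$ the neighborhoods of two regular fibers.
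What remains is a cobordism from $Y=F\times S^1$ to a 3-manifold $Y'$.
It is built by attaching $12n$ 2-handles along a link $L\subset Y$.
The components of $L$ are vanishing cycles lying in successive fibers, with framing $-1$ relative to the fibers.
Both $Y$ and $Y'$ are 3-tori fibered over a circle.

\begin{facts}[\cite{Go}, {\cite[Section 8.3]{GS}}]
\label{multiplicity}
Glue copies of $T^2\times D^2$ to $Y$ and $Y'$ so that the circles $\{\mathrm{pt}\}\times\partial D^2$ have degrees $\pm p$ and $\pm q$ over the base circles.
The diffeomorphism type of the result depends only on $n,p,q$.
\end{facts}

This manifold is the {\it double log-transformation} $E(n)_{p,q}$.

For coprime $p,q$ we use the following model.
On a torus $\Sigma$ take linear simple closed curves $\alpha,\beta,\kappa$ with
$$|\alpha\cap\beta|=1,\qquad|\alpha\cap\kappa|=p,\qquad|\beta\cap\kappa|=q,$$
such that $\kappa$ misses the point $\alpha\cap\beta$.
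Identify $Y$ with $\Sigma\times S^1$ so that the fibers are the tori parallel to $F=\kappa\times S^1$.
Let $H_\alpha$ and $H_\beta$ be solid tori with boundary $\Sigma$ and meridians $\alpha$ and $\beta$.
Choose any fiber-preserving identification of $Y'$ with $\Sigma\times S^1$.
By Fact~\ref{multiplicity}, we get $E(n)_{p,q}$ by gluing $H_\alpha\times S^1$ to $Y$ and $H_\beta\times S^1$ to $Y'$ by any maps isotopic to the identity.

\section{Proofs}
\subsection{The global monodromy of $E(n)$}
Join the critical values to $\partial U$ by disjoint arcs.
Their vanishing cycles, listed in the order of the endpoints on $\partial U$, form a {\it system} of $12n$ curves in $F$.
One system has monodromy word $(ab)^{6n}$, where $a$ and $b$ are the Dehn twists along two curves meeting once.
Every word obtained from it by Hurwitz moves also comes from a system.

\begin{lem}
\label{systems}
Let $u,v\subset F$ be simple closed curves meeting transversely in one point.
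\begin{enumerate}
\item There is a system $u,v,u,v,\dots,u,v$.
\item There is a system whose first $10n-1$ members are $u$.
\end{enumerate}
\end{lem}
\begin{proof}
The product of the factors is trivial.
Hence cyclic permutation, and simultaneous conjugation by any one factor, are composites of Hurwitz moves.
The factors generate $SL(2,\Z)$, which acts transitively on ordered pairs of unoriented curves meeting once.
This proves (1), and lets us assume that $a$ and $b$ are the twists along $u$ and $v$.

The relation $aba=bab$ is realized by Hurwitz moves.
Using only this relation, the word $z=(ab)^3$ commutes with $a$ and $b$, and
$$z=a^2ba^2b,\qquad zb=(aba)(aba)b=aba^2(bab)=aba^3ba.$$
So multiplying by $z$ a positive word that contains $b$ has the same effect as replacing one letter $b$ by $aba^3ba$.
By induction, $z^r$ is equivalent to a positive word with $5r-1$ letters $a$.
Take $r=2n$, and move these letters to the front by Hurwitz moves that conjugate the other factors.
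\end{proof}

The number $10n-1$ is familiar from complex elliptic surfaces with a fiber of type $I_{10n-1}$; see \cite{Sh}.

\subsection{Proof of Theorem~\ref{knot}.}
We use the notation of Section~\ref{bridge}, and prove the two parts together.

\smallskip\noindent
{\it Step 1: cutting $E(n)_K$ into three pieces.}
Fix distinct points $\theta,\theta'\in S^1$.
In $F=\mu\times S^1$ let $u=\mu\times\{\theta'\}$, and let $v$ be a diagonal circle.
Both curves meet every circle $\{\mathrm{pt}\}\times S^1$ once, and they meet each other once.
Take the system of Lemma~\ref{systems}(1).

Each $A_i^\pm\times S^1$ is the preimage of an arc $I_i^\pm\subset\partial U$.
Slide the endpoints of the arcs of the system along $\partial U$, keeping their cyclic order, so that:
\begin{itemize}
\item two of them lie in $I_1^-$, and one lies in each of $I_2^-,\dots,I_g^-$;
\item in case (2), two lie in $I_1^+$, and one lies in each of $I_2^+,\dots,I_g^+$;
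\item any that are left over are added to $I_g^+$.
\end{itemize}
This is possible because $g+1\le12n$ in case (1), and $2g+2\le12n$ in case (2).

Let $U_i^\pm\subset U$ be a thin half-disk that meets $\partial U$ in $I_i^\pm$ and contains the arcs ending there.
Let $\delta_i^\pm$ be the arc of $\partial U_i^\pm$ inside $U$.
The closure $Q$ of the complement of these $2g$ half-disks is a $4g$-gon containing no critical value, so $\pi^{-1}(Q)\cong F\times Q$.
We obtain $E(n)_K=X^-\cup Z\cup X^+$, where
$$X^\pm=(H^\pm\times S^1)\cup\bigcup_{i=1}^g\pi^{-1}(U_i^\pm),\qquad
Z=(P\times[-1,1]\times S^1)\cup(F\times Q).$$

\smallskip\noindent
{\it Step 2: the pieces $X^\pm$.}
The manifold $X^\pm$ is $H^\pm\times S^1$ with 2-handles attached along vanishing cycles, which lie in distinct fibers of the sets $A_i^\pm\times S^1$.
We may assume that they miss the circles $\partial D_i^\pm\times\{\theta\}$.
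Lemma~\ref{product} then gives a decomposition of $X^\pm$ into handles of index at most 2.
It includes 2-handles $t_1^\pm,\dots,t_g^\pm$, whose belt circles we call $C_1^\pm,\dots,C_g^\pm\subset\partial X^\pm$.
Surgery on a vanishing cycle changes the fibration only near that cycle.
Hence $C_i^\pm$ consists of an arc in $P\times\{\pm1\}\times S^1$ and a section of $F\times\delta_i^\pm\to\delta_i^\pm$.

Write $W_0=\partial H^-\times\{\theta\}$ and $W_i=\partial D_i^-\times S^1$ for the walls of $\partial H^-\times S^1$.
The two vanishing cycles over $I_1^-$ are consecutive in the system, so they are $u$ and $v$.
The curve $u$ meets $W_1$ once and no other wall.
The curve $v$ meets each of $W_1$ and $W_0$ once and no other wall.
For $i\ge2$, the cycle over $I_i^-$ meets $W_i$ once and no other wall except possibly $W_0$.
So these $g+1$ curves are triangular with the walls in the order $W_1,W_0,W_2,\dots,W_g$.
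By Lemma~\ref{product}, $X^-$ consists of a 0-handle and 2-handles, and these still include the $t_i^-$ with belt circles $C_i^-$.
In case (2) the same holds for $X^+$.

Turn $X^+$ upside down.
It now has 2-handles, 3-handles and a 4-handle, with no 3-handles in case (2).
Its 2-handle $t_i^+$ is attached along $C_i^+$.

\smallskip\noindent
{\it Step 3: the piece $Z$.}
The polygon $Q$ is obtained from collars of $\delta_1^-,\dots,\delta_g^-$ by adding $g-1$ bands, the $i$-th of which runs parallel to $\delta_i^+$.
So there is a Morse function $f_Q:Q\to[-1,1]$ that equals $\pm1$ on the arcs $\delta_i^\pm$, agrees with the coordinate of $[-1,1]$ over the other sides, and has only $g-1$ critical points $y_1,\dots,y_{g-1}$, all of them saddles.
It has a gradient-like field $\xi_Q$, tangent to those other sides, for which
\begin{itemize}
\item the descending arcs of $y_i$ end on $\delta_i^-$ and $\delta_{i+1}^-$;
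\item the ascending arcs of $y_i$ end on $\delta_i^+$ and $\delta_g^+$.
\end{itemize}

Let $f_F$ be a Morse function on $F$ with one minimum $x_0$, two saddles and one maximum $x_2$, and let $\xi_F$ be a gradient-like field for it.
Let $\chi\ge0$ be a bump function on $Q$, supported near the points $y_i$ and equal to 1 on smaller neighborhoods of them.
For small $\varepsilon>0$, the function $f_Q+\varepsilon\chi f_F$ on $F\times Q$ is Morse, with gradient-like field $\xi_Q+\chi\xi_F$.
Extend it over the rest of $Z$ by the projection to $[-1,1]$, which adds no critical point.

The critical points are the pairs $(x,y_i)$ with $x$ critical for $f_F$, and $(x,y_i)$ has index $1+\operatorname{ind}x$.
Its ascending manifold is the product of the ascending manifolds of $x$ and $y_i$, and likewise for its descending manifold.
In particular, $Z$ has exactly $g-1$ 1-handles $e_i=(x_0,y_i)$ and exactly $g-1$ 3-handles $e_i^*=(x_2,y_i)$.

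\smallskip\noindent
{\it Step 4: canceling.}
Let $j<g$.
Only one point of $\delta_j^+$ lies on an ascending arc, and that arc comes from $y_j$.
The circle $C_j^+$ meets the fiber over this point transversely, once.
The ascending manifold of $x_0$ is open and dense in $F$, so after a small isotopy of $C_j^+$ the intersection point lies in it.
Then exactly one flow line joins $t_j^+$ to $e_j$, and none joins it to any other critical point of $Z$.

In the same way, we can make $C_j^-$ cross the fibers over the ends of the descending arcs inside the descending manifold of $x_2$.
Then exactly one flow line joins $t_j^-$ to $e_j^*$.
If $j>1$, one more joins it to $e_{j-1}^*$.
None joins it to any other critical point of $Z$.

All these intersections are transverse, and the circles miss the remaining ascending or descending manifolds.
So the counts survive a small perturbation that makes the flow on $E(n)_K$ Morse--Smale.
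By Fact~\ref{cancel}, the handles $t_1^+,\dots,t_{g-1}^+$ cancel $e_1,\dots,e_{g-1}$, which are the only 1-handles.
This proves (1).
In case (2) the only 3-handles are $e_1^*,\dots,e_{g-1}^*$, and $t_1^-,\dots,t_{g-1}^-$ cancel them at the same time.
This proves (2).\hfill$\Box$

\subsection{Splitting a string link}
\label{splitting}
Fix $m\ge1$, and write $F=\kappa\times S^1$ with $\kappa=\R/(m+1)\Z$.
Put
$$\gamma=\{0\}\times S^1,\qquad\nu(\gamma)=[-\tfrac14,\tfrac14]\times S^1,\qquad
S_j=[j-\tfrac13,j+\tfrac13]\times S^1$$
for $1\le j\le m$.
Choose points $z_j\in\{j\}\times S^1$.
Choose nested disks $B_1\supset\dots\supset B_m$ such that $B_j$ lies in $(j-\frac12,m+\frac12)\times S^1$ and contains $z_j,\dots,z_m$ in its interior.
Note that $B_j\cap S_i=\emptyset$ for $i<j$.

A {\it string link} consists of $m$ disjoint arcs in $F\times I$, the $j$-th of which runs from $(z_j,0)$ to $(z_j,1)$.
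Isotopies fix the boundary, and products are formed by stacking from bottom to top.
The $j$-th strand is {\it vertical} if it is $\{z_j\}\times I$.
A string link is {\it split} if its $j$-th strand lies in $S_j\times I$ for every $j$.
It is {\it $j$-local} if it is split and all strands but the $j$-th are vertical.
The strands of a split string link may be knotted, and may wind around the $S^1$-factor.

Let $\omega_j$ be the full twist of $z_j,\dots,z_m$ in $B_j$.
These braids commute, and $\omega_m=1$.
In the braid $\rho_j=\omega_j\omega_{j+1}^{-1}$, the point $z_j$ travels once around $B_{j+1}$ inside $B_j$, and the other points stay fixed.
We have
\begin{equation}
\label{comb}
\omega_1=\rho_{m-1}\cdots\rho_1.
\end{equation}

Let $c\subset F$ be a simple closed curve.
We call $R=F\times I$, together with the curve $c\times\{\frac12\}$ framed by $-1$ relative to the fiber, a {\it layer} for $c$.
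Let $R'$ be the result of the surgery on this curve.
There is a fiber-preserving diffeomorphism $R'\cong F\times I$ that is the identity on the bottom and outside $\nu(c)\times I$, and is a Dehn twist along $c$ on the top.
If $\nu(c)$ misses $B_1$, a string link disjoint from the surgery curve thus has two isotopy types, one in $R$ and one in $R'$.
We write them as an ordered pair.

\begin{lem}
\label{absorb}
Let $1\le j<m$ and $k\in\Z$.
A layer for $\gamma$ contains a string link with types $(\tau,\rho_j^k)$ and a string link with types $(1,\tau'\rho_j^k)$, for some $j$-local string links $\tau$ and $\tau'$.
\end{lem}
\begin{proof}
We keep all strands but the $j$-th vertical, and all isotopies below avoid them.
Let $V\subset R$ be a thin tubular neighborhood of the surgery curve, and let $V'\subset R'$ be the solid torus that replaces it.
Their common boundary carries three curves: the longitude $\ell$ given by the fiber, the meridian $\mu_V$ of $V$, and the meridian $\mu_{V'}$ of $V'$.
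Since the framing is $-1$, any two of the three meet once.

Put $\gamma'=\{m+\frac23\}\times S^1$.
In the annulus $[j,m+\frac23]\times S^1$ choose an arc $w$ from $z_j$ to $\gamma'$ that misses $B_{j+1}$.
The complement of $B_{j+1}$ in this annulus deformation retracts to the graph
$$G=(\{j\}\times S^1)\cup w\cup\gamma'.$$
So the loop traced by $z_j$ in $\rho_j^k$ can be homotoped into $G$.
Consequently the $j$-th strand of $\rho_j^k$ can be isotoped into an arbitrarily thin neighborhood of the graph
$$\Gamma=(\{z_j\}\times I)\cup(G\times\{\tfrac12\}).$$
This graph lies outside $\nu(\gamma)\times I$, so it is the same graph in $R$ and in $R'$.

Regard $\Gamma$ as lying in $R'$.
Push the circle $\gamma'\times\{\frac12\}$ along $F\times\{\frac12\}$ to $\ell$, and lengthen $w$ so that it ends at the point $\ell\cap\mu_V$.
Both $\ell$ and $\mu_V$ are longitudes of $V'$, so they are isotopic in $V'$ by an isotopy fixing that point.
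Thus $\Gamma$ is isotopic in $R'$ to the graph $\Gamma_1$ in which the circle $\mu_V$ replaces $\gamma'\times\{\frac12\}$.
The graph $\Gamma_1$ misses the cores of $V$ and $V'$, so it can also be regarded as lying in $R$.

In $R$, the circle $\mu_V$ bounds a meridian disk of $V$, whose interior misses $\Gamma_1$.
Shrink $\mu_V$ along this disk, and then retract it along $w$.
This isotopes $\Gamma_1$ into the interior of $S_j\times I$, apart from its two fixed endpoints.

Extend both isotopies to ambient ones.
Place the $j$-th strand of $\rho_j^k$ close enough to $\Gamma$, and carry it along by the first isotopy.
The result lies close to $\Gamma_1$ and has type $\rho_j^k$ in $R'$.
The second isotopy shows that its type in $R$ is $j$-local.
This is the first string link.

The argument is symmetric in $R$ and $R'$, because $\ell$ and $\mu_{V'}$ are both longitudes of $V$.
Exchanging their roles and replacing $k$ by $-k$, we get a string link with types $(\rho_j^{-k},\tau')$, where $\tau'$ is $j$-local.
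Inserting $\rho_j^k$ near the top of the layer gives the second string link.
\end{proof}

By Lemma~\ref{systems}(2), there is a system $c_1,\dots,c_{12n}$ with $c_1=\dots=c_{10n-1}=\gamma$.
Isotope the other members off $B_1$.
From now on, let $R=F\times I$ be the stack of the layers for $c_1,\dots,c_{12n}$, in this order, followed by one {\it last layer} with no surgery curve.
Let $L\subset R$ be the link of surgery curves, and let $R'$ be the result of the surgery on $L$.

We identify $R'$ with $F\times I$ as follows.
On each of the first $12n$ layers use the identification above, composed with the product of the Dehn twists from the layers below it.
This is the identity over $B_1$.
At the top of these layers it is a diffeomorphism $\psi$ of $F$ that fixes $B_1$ pointwise.
The total monodromy of $E(n)$ is trivial, so $\psi$ is isotopic to the identity.
The kernel of the map from the mapping class group of a one-holed torus to $SL(2,\Z)$ is generated by the boundary twist \cite[Section 3.6]{FM}.
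Hence there is an isotopy from $\psi$ to the identity that rotates $B_1$ a whole number of times.
Use this isotopy on the last layer.

The resulting diffeomorphism $R'\cong F\times I$ preserves fibers and is the identity on both ends.
Vertical strands have types $(1,1)$ in each of the first $12n$ layers.
In the last layer they have types $(1,\omega_1^k)$ for some integer $k$, whose value we shall not need.

\begin{prop}
\label{split}
Let $r\ge0$ satisfy $r+m\le10n$, and let $E\subset\{1,\dots,m\}$.
There is a string link $\sigma\subset R-L$ with the following properties.
\begin{enumerate}
\item In $R$, it is isotopic to a split string link whose $j$-th strand is vertical for all $j\in E$.
\item In $R'$, it is isotopic to a split string link whose $j$-th strand is vertical for all $j\notin E$.
\end{enumerate}
Both isotopies can be taken to be ambient and to fix the first $r$ layers.
\end{prop}
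\begin{proof}
The layers numbered $r+1,\dots,r+m-1$ are layers for $\gamma$.
Assign to them the indices $j=m-1,m-2,\dots,1$, in this order.
In the layer with index $j$, use Lemma~\ref{absorb} to place a string link with types
$$(\tau_j,\rho_j^{-k})\ \text{ if }j\notin E,\qquad(1,\tau_j\rho_j^{-k})\ \text{ if }j\in E,$$
where $\tau_j$ is $j$-local.
The twists from lower layers are supported in $\nu(\gamma)$, so they do not alter these types.
In all other layers take vertical strands.

The type of $\sigma$ in $R$ is the product of the $\tau_j$ with $j\notin E$.
This gives (1).
Put $\tau_j'=\tau_j$ for $j\in E$, and $\tau_j'=1$ otherwise.
The type of $\sigma$ in $R'$ is
$$(\tau_{m-1}'\rho_{m-1}^{-k})\cdots(\tau_2'\rho_2^{-k})(\tau_1'\rho_1^{-k})\,\omega_1^k.$$
For $i<j$ the string links $\rho_j$ and $\tau_i'$ commute, since they are supported over the disjoint sets $B_j$ and $S_i$.
So all the braids $\rho_j^{-k}$ can be moved to the right, where they cancel $\omega_1^k$ by \eqref{comb}.
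What remains is $\tau_{m-1}'\cdots\tau_1'$, which gives (2).
None of these isotopies involves the first $r$ layers.
\end{proof}

\subsection{Proof of Theorem~\ref{log}.}
We may assume that $q=\min\{p,q\}$, and we use the model of Section~\ref{logsection}.
Take an annulus $\kappa\times I\subset\Sigma$ that misses the point $\alpha\cap\beta$ and meets $\alpha$ and $\beta$ in arcs of the form $\{\mathrm{pt}\}\times I$.
Its product with $S^1$ is a copy of $F\times I$ in $Y$.
We take this to be the region $R$ of Section~\ref{splitting}, containing the link $L$.
The identification $R'\cong F\times I$ made there extends by the identity to a fiber-preserving identification of $Y'$ with $\Sigma\times S^1$.

Fix distinct points $\theta,\theta'\in S^1$.
We apply Lemma~\ref{product} to $H_\alpha\times S^1$ with the point $\theta$, and to $H_\beta\times S^1$ with the point $\theta'$.
Each of them has a 0-handle, two 1-handles and one 2-handle.
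Call these 2-handles $t^-$ and $t^+$; their belt circles are $\alpha\times\{\theta\}$ and $\beta\times\{\theta'\}$.
The walls are $\Sigma\times\{\theta\}$ and $\alpha\times S^1$ in $Y$, and $\Sigma\times\{\theta'\}$ and $\beta\times S^1$ in $Y'$.
After $H_\beta\times S^1$ is turned upside down, it contributes $t^+$, two 3-handles and a 4-handle.

\smallskip\noindent
{\it Proof of (1).}
Put $m=q$, $r=1$ and $E=\emptyset$.
Since $q<10n$, Proposition~\ref{split} applies.
Parametrize $\kappa$ so that $\beta\cap\kappa=\{1,\dots,m\}$, and so that $\alpha\times S^1$ misses $\nu(\gamma)$ and all the $S_j$.
Take $z_j=(j,\theta')$.
Let $\hat\beta\subset Y-L$ be obtained from $\beta\times\{\theta'\}$ by replacing its part in $R$ with the string link $\sigma$ of Proposition~\ref{split}.

In $Y'$ the curve $\hat\beta$ is isotopic to $\beta\times\{\theta'\}$.
So we can glue $H_\beta\times S^1$ in such a way that $t^+$ is attached along $\hat\beta$.
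Thus $E(n)_{p,q}$ consists of $H_\alpha\times S^1$, 2-handles along $L\cup\hat\beta$, two 3-handles and a 4-handle.

Move $L\cup\hat\beta$ by the ambient isotopy of $R$ in Proposition~\ref{split}(1), and perturb it off $\alpha\times\{\theta\}$.
The strands of $\hat\beta$ in $R$ now lie over the $S_j$.
Hence $\hat\beta$ meets the wall $\alpha\times S^1$ only once, over the point $\alpha\cap\beta$.
The first vanishing cycle $c_1$ has not moved.
It meets the wall $\Sigma\times\{\theta\}$ once and misses $\alpha\times S^1$.
So $c_1,\hat\beta$ and the two walls are triangular, and both 1-handles cancel by Lemma~\ref{product}.

\smallskip\noindent
{\it Proof of (2).}
Put $m=2q$ and $r=2$, and let $E$ be the set of even indices.
Since $q<5n$, we have $r+m\le10n$.
Take $z_j=(j,\theta')$ for odd $j$, and $z_j=(j,\theta)$ for even $j$.
Let $\sigma$ be given by Proposition~\ref{split}.
Let $h:Y\to Y$ and $h':Y'\to Y'$ be the final maps of its two isotopies, extended by the identity.

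The $q$ points of $\beta\cap\kappa$ divide $\kappa$ into $q$ arcs.
Parametrize $\kappa$ so that these points are $1,3,\dots,2q-1$, and so that the points of $\alpha\cap\kappa$ in the $i$-th arc are as close as we like to $2i$.
Define $\hat\beta$ by replacing the part of $\beta\times\{\theta'\}$ in $R$ with the odd strands of $\sigma$, and put
$$\hat\alpha=h^{-1}(\alpha\times\{\theta\}).$$
The map $h$ makes the even strands of $\sigma$ vertical.
So the part of $\hat\alpha$ in $R$ lies as close as we like to those strands.
In particular, $\hat\alpha$ is disjoint from $L\cup\hat\beta$, and $\hat\alpha\cup\hat\beta$ is a link in both $Y$ and $Y'$.
Proposition~\ref{split} gives the following.
\begin{itemize}
\item We have $h(\hat\alpha)=\alpha\times\{\theta\}$.
Inside $R$, the curve $h(\hat\beta)$ lies over the $S_j$ with $j$ odd, so it meets $\alpha\times S^1$ exactly once in all.
\item After a reparametrization of its strands, $h'(\hat\beta)=\beta\times\{\theta'\}$.
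Inside $R'$, the curve $h'(\hat\alpha)$ lies over the $S_j$ with $j$ even, so it meets $\beta\times S^1$ exactly once in all.
\end{itemize}

The map $h$ fixes $c_1$, and $h'$ fixes the belt circle $c_2^*$ of the second vanishing cycle.
The circle $c_2^*$ is the core of the glued-in solid torus in the second layer.
It is isotopic to a copy of $\gamma$ by an isotopy supported over $\nu(\gamma)$ in that layer, away from $\hat\alpha\cup\hat\beta$.
Include this isotopy in $h'$.
Then $h'(c_2^*)$ meets $\Sigma\times\{\theta'\}$ once and misses $\beta\times S^1$.

Glue $H_\alpha\times S^1$ to $Y$ by $h$, and $H_\beta\times S^1$ to $Y'$ by $h'$.
This gives a handle decomposition of $E(n)_{p,q}$ with two 1-handles and two 3-handles.
Its 2-handles are $t^-$, with belt circle $\hat\alpha$, the handles along $L$, and $t^+$, with attaching circle $\hat\beta$.
Since $\hat\alpha$, $L$ and $\hat\beta$ are disjoint, all the 2-handles can be attached at one level.

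The curves $c_1$ and $h(\hat\beta)$ are triangular with the walls of $Y$.
So, by Lemma~\ref{product}, the first vanishing cycle and $t^+$ cancel the 1-handles.
In the upside-down decomposition, $h'(c_2^*)$ and $h'(\hat\alpha)$ are triangular with the walls of $Y'$.
So the second vanishing cycle and $t^-$ cancel the 3-handles.
These four 2-handles are distinct, and by Fact~\ref{cancel} the two cancellations can be made together.\hfill$\Box$

\end{document}
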